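\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Existence results for Schr\"odinger equations with axially symmetric potentials, without decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the subcritical equation
\[
-\triangle u+V(x)u=K(x)u^{q-1}\quad\text{in }\R^N,\ N\ge2,
\]
where $V$ and $K$ tend to positive constants at infinity. For radial potentials a nonzero nonnegative solution of finite energy always exists. Whether this is true without symmetry is a long-standing open question. We prove that it is true for all axially symmetric potentials, and hence for all potentials on $\R^3$ with a continuous symmetry, although the relevant embedding is then not compact. Nothing is assumed on the rate or the sign of the convergence. The potential $V$ may vanish or be singular on a bounded set, and exterior domains are included.
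\end{abstract}

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}
\left\{
\begin{array}{l}
-\triangle u+V(x)u=K(x)u^{q-1}\quad\text{in }\R^N,\medskip\\
u\in H_V^1,\quad u\ge0,\quad u\ne0,
\end{array}
\right.\tag*{$(P)$}
\end{equation}
where $N\ge2$ and $2<q<2^*$ ($2^*=\infty$ if $N=2$). The following assumptions are in force throughout:
\begin{itemize}
\item[$(\mathbf V)$] $V:\R^N\to[0,+\infty]$ is measurable and $V(x)\to1$ as $|x|\to\infty$;
\item[$(\mathbf K)$] $K\in L^\infty(\R^N)$, $K\ge0$ and $K(x)\to1$ as $|x|\to\infty$.
\end{itemize}
Other positive limits reduce to these by scaling. Here
\[
H_V^1:=\Big\{u\in H^1(\R^N):\ \|u\|^2:=\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)\,dx<\infty\Big\},
\]
and the equation is understood weakly, with test functions in $H^1_V$. If $V$ is bounded, solutions are positive. Taking $V=+\infty$ on a smooth compact set gives the Dirichlet problem in its complement.

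Solutions of $(P)$ describe standing waves of the nonlinear Schr\"odinger equation. For radial $V$ and $K$ they exist no matter how the limits are approached, because radial functions embed compactly. This goes back to \cite{St,DN}, and Badiale, Guida and Rolando \cite{BGR} extend it to large classes of singular, vanishing and unbounded potentials. It is natural to ask whether symmetry is needed for the result or only for the method: \emph{does $(P)$ always have a solution?} This question is singled out as open in the introduction of \cite{DWY}.

The known nonradial results all restrict the potentials. A ground state exists if, for instance, $V\le1\le K$ \cite{L84,DN}. When there is no ground state, the basic results are those of Benci and Cerami \cite{BeCe}, Bahri and Li \cite{BLi}, and Bahri and Lions \cite{BL}; the last two require a one-sided \emph{exponential} rate of convergence. Slower convergence has been treated under a smallness condition \cite{CPS,AW}, under a prescribed expansion at infinity \cite{WY,DWY,HLWW}, or for potentials that are radial up to exponentially small errors \cite{MP}. The compactness argument extends to symmetry groups whose nonzero orbits are all infinite (\cite{L82}, \cite[Theorem 1.24]{Wi}). In $\R^3$, however, such groups leave only radial potentials. Axial symmetry does not restore compactness, since mass can escape along the axis.

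We answer the question under the following assumption, which allows an axis:
\begin{itemize}
\item[$(\mathbf G)$] $V$ and $K$ are invariant under a closed subgroup $G$ of $O(N)$, and the subspace of points with finite $G$-orbit has dimension at most $1$.
\end{itemize}
For $N\ge3$, it holds in particular if $V$ and $K$ depend only on $|(x_1,\dots,x_{N-1})|$ and $x_N$.

\begin{theorem}\label{T1}
If $(\mathbf G)$ holds, then problem $(P)$ has a solution.
\end{theorem}

In dimension three this covers every continuous symmetry, and large finite symmetries are enough as well. Set $\tau(r):=\sup_{|x|>r}(|V(x)-1|+|K(x)-1|)$.

\begin{theorem}\label{T2}
Let $N=3$. Problem $(P)$ has a solution in each of the following cases:
\begin{itemize}
\item[(i)] $V$ and $K$ are invariant under infinitely many elements of $O(3)$;
\item[(ii)] $V$ and $K$ are invariant under a rotation of angle $2\pi/k$ with $k\ge k_0$, where $k_0$ depends only on $q$, $\|K\|_\infty$ and $\tau$.
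\end{itemize}
\end{theorem}

One step of the proof uses no symmetry and has the following by-product.

\begin{theorem}\label{T3}
Problem $(P)$ has a solution if
\begin{equation}\label{shell}
\lim_{r\to\infty}\int_{r<|x|<r+1}\big((V-1)_++(1-K)_+\big)\,dx=0.
\end{equation}
\end{theorem}

\begin{remark}\quad
\begin{enumerate}
\item Theorems \ref{T1} and \ref{T2} involve no condition on the rate, sign, size or regularity of $V-1$ and $K-1$.
\item The solution is not claimed to be $G$-invariant. Unlike in \cite{BGR}, the symmetry does not serve to select a space with a compact embedding.
\item Condition (\ref{shell}) is much weaker than the exponential bound of \cite{BL}. It holds if the integrand is $o(|x|^{1-N})$ or is integrable near infinity.
\item The general question is not settled here. We leave open the potentials that have too little symmetry and also violate (\ref{shell}).
\end{enumerate}
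\end{remark}

The proof rests on an alternative. Let $\Phi(y)$ be the energy that a bump centred at a distant point $y$ has in excess of the ground state at infinity. We place bumps on an orbit of a large finite subgroup of $G$ and maximize the energy over the position of the orbit. Either this gives a solution, or $\Phi$ decays exponentially with the distance from the axis. In the second case $\Phi$ may still decay very slowly \emph{along} the axis. But its integral over large spheres tends to zero, and we show that this is enough for a topological argument.

Rings of bumps and maximization over their positions come from \cite{WY,CPS}, and reductions that are uniform in the number of bumps come from \cite{LNW,AW}. The topological scheme is due to Bahri and Coron \cite{BC} and was adapted to this equation in \cite{BL}. Our contribution is the alternative that links the two methods, together with the estimates that make their ranges meet.

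Section \ref{S2} contains an example. Section \ref{S3} sets up the variational framework and states two general results (Theorems \ref{TA} and \ref{TB}), which are proved in Section \ref{S4}. Theorems \ref{T1}--\ref{T3} are deduced in Section \ref{S5}. The finite-dimensional reduction is carried out in the Appendix.

\section{An example}\label{S2}

Let $N=3$, $x=(x',x_3)$, $K=1$ and
\[
V(x)=1+\frac{b(|x'|,x_3)}{\log(e+|x|)}+\frac{\mathbf 1_{B_1}(x)}{|x|^4},
\]
where $b\ge0$ is bounded and measurable. Theorem \ref{T1} gives a solution for every such $b$. Minimization does not give one, even among axially symmetric functions. Indeed, translations along the axis show that the infimum of the energy on the Nehari manifold equals that of the limit problem, and it is not attained because $V\ge1$ and $V\not\equiv1$.

For $b=2+\sin|x'|\sin x_3$, both $V-1$ and its angular oscillation are of order $1/\log|x|$. None of the results recalled above applies, and (\ref{shell}) fails. For $b=e^{-|x'|}$, condition (\ref{shell}) holds although the decay along the axis is logarithmic. A general $b$ may switch between such behaviours on arbitrary scales.

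\section{Variational approach and general results}\label{S3}

Fix $R_0$ such that $\frac12\le V,K\le2$ outside $B_{R_0}$, and a smooth cutoff $\chi$ with $\chi=0$ on $B_{R_0}$ and $\chi=1$ outside $B_{R_0+1}$. By the Poincar\'e inequality, $\|\cdot\|$ controls the $H^1$ norm. Integrals without a domain are over $\R^N$. The solutions of $(P)$ are the nonzero critical points of the $C^2$ functional
\[
I(u):=\frac12\|u\|^2-\frac1q\int Ku_+^q,\qquad u\in H^1_V.
\]
We write $\cN:=\{u\ne0:I'(u)u=0\}$ for the Nehari manifold and
\begin{equation}\label{J}
J(u):=\sup_{t>0}I(tu)=\frac{q-2}{2q}\,\|u\|^{\frac{2q}{q-2}}\Big(\int Ku_+^q\Big)^{-\frac2{q-2}}.
\end{equation}
Thus $J=I$ on $\cN$. The index $\infty$ marks the corresponding objects for $V=K=1$.

We use the following classical facts \cite{GNN,Kw,NT}. The nonzero critical points of $I_\infty$ are the translates $w_y:=w(\cdot-y)$ of a single positive radial function $w$, which has negative radial derivative. Moreover $w$ is comparable to $(1+|x|)^{-(N-1)/2}e^{-|x|}$, $|\nabla w|\le Cw$, and the kernel of $-\triangle+1-(q-1)w^{q-2}$ in $H^1$ is spanned by the $\partial_jw$. Put
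\[
a:=\int w^q=\|w\|_{H^1}^2,\qquad m:=I_\infty(w)=\frac{q-2}{2q}\,a.
\]
We also fix a nonzero, radial, nonincreasing $\zeta\in C_c^\infty(B_1)$. Then $\int\partial_jw\,\partial_l\zeta=\kappa\delta_{jl}$ with $\kappa>0$.

A \emph{family of bumps} is a continuous map $y\mapsto U_y\in H^1_V$, defined for large $|y|$, such that $\|U_y-\chi w_y\|\to0$ as $|y|\to\infty$. Its \emph{excess} is
\[
\Phi(y):=\big(J(U_y)-m\big)_+,
\]
and we set $\Phi^*(y):=\sup_{|z-y|\le1}\Phi(z)$. Both functions tend to $0$ at infinity.

\begin{theorem}\label{TA}
Problem $(P)$ has a solution if some family of bumps satisfies
\begin{equation}\label{small}
\lim_{r\to\infty}\int_{|y|=r}\Phi^*\,d\sigma=0.
\end{equation}
\end{theorem}

For a finite subgroup $\Gamma$ of $O(N)$, let $d_\Gamma(y):=\min\{|gy-y|:g\in\Gamma,\ g\ne\mathrm{id}\}$.

\begin{theorem}\label{TB}
There exist a family of bumps and constants $k_0,C,\delta>0$, the constants depending only on $N,q,\|K\|_\infty$ and $\tau$, with the following property. If $V$ and $K$ are invariant under a finite group $\Gamma\subset O(N)$ of order at least $k_0$, then either $(P)$ has a $\Gamma$-invariant solution, or
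\[
\Phi(y)\le Ce^{-\delta d_\Gamma(y)}\quad\text{for all }y\text{ in the domain of the family}.
\]
\end{theorem}

Theorem \ref{TB} relies on the next proposition, proved in the Appendix. For a finite set $Y\subset\R^N$, let $|Y|$ be its cardinality, $d(Y)$ the least distance between two of its points ($+\infty$ for a singleton), and $R(Y):=\min_{y\in Y}|y|$.

\begin{proposition}\label{PR}
There exist $D_0,R_1,C,\delta>0$ and a function $\nu(R)\to0$ as $R\to\infty$, depending only on $N,q,\|K\|_\infty$ and $\tau$, such that the following holds. To each finite $Y$ with $d(Y)>D_0$ and $R(Y)>R_1$ there corresponds $u_Y\in\cN$, of class $C^1$ with respect to the points of $Y$. Setting $E(Y):=I(u_Y)$, we have:
\begin{itemize}
\item[(i)] $u_Y$ solves $(P)$ whenever $Y$ is a critical point of $E$, and $u_{gY}=u_Y\circ g^{-1}$ for every $g\in O(N)$ preserving $V$ and $K$;
\item[(ii)] $y\mapsto u_{\{y\}}$ is a family of bumps, and $E(\{y\})\le C$;
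\item[(iii)] $\big|E(Y)-\sum_{y\in Y}E(\{y\})\big|\le C|Y|e^{-\delta d(Y)}$;
\item[(iv)] if every point of $Y$ is at distance $d(Y)$ from another one, then
\[
E(Y)\le|Y|\big(m-e^{-2d(Y)}+\nu(R(Y))\big).
\]
\end{itemize}
\end{proposition}

\section{Proof of the general results}\label{S4}

\noindent\textbf{Proof of Theorem \ref{TB}.}\quad
Take the family $U_y:=u_{\{y\}}$, so that $J(U_y)=E(\{y\})$. Let $D:=D_0+1$, $k:=|\Gamma|$ and $\mathcal A:=\{y:d_\Gamma(y)\ge D\}$. Outside $\mathcal A$ the stated bound follows from (ii).

For $y\in\mathcal A$, the orbit $\Gamma y$ has $k$ points, each at distance $d_\Gamma(y)=d(\Gamma y)$ from another. Comparing volumes gives $|y|\ge(k^{1/N}-1)D/2$. Hence, if $k_0$ is large, we have $|y|>R_1$ and $\nu(|y|)<e^{-2D}$ on $\mathcal A$. Define
\[
h(y):=\frac1kE(\Gamma y)-m,\qquad y\in\mathcal A.
\]
By (iv), $h<0$ where $d_\Gamma=D$, and $\limsup h(y)\le0$ as $|y|\to\infty$ in $\mathcal A$.

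Suppose that $h$ is positive somewhere. Then it has a maximum at an interior point $y$ of $\mathcal A$. By invariance, the gradient of $E$ at $\Gamma y$ with respect to the point $gy$ is $g\nabla h(y)=0$. So $u_{\Gamma y}$ is a $\Gamma$-invariant solution, by (i).

Otherwise $h\le0$ on $\mathcal A$. Since $E(\{gy\})=E(\{y\})$, (iii) then gives $E(\{y\})-m\le Ce^{-\delta d_\Gamma(y)}$ on $\mathcal A$. \hfill$\blacksquare$
\bigskip

The proof of Theorem \ref{TA} needs three lemmas. We write $\nabla I$ for the gradient of $I$ on the complete $C^2$ manifold $\cN$.

\begin{lemma}\label{PS}
Assume that $(P)$ has no solution. Let $u_n\in\cN$, $I(u_n)\to b$ and $\nabla I(u_n)\to0$. Then $b=km$ for an integer $k\ge1$ and, along a subsequence,
\[
\Big\|u_n-\sum_{i=1}^k\chi w_{y_i^n}\Big\|\to0,\qquad|y_i^n|\to\infty,\qquad|y_i^n-y_j^n|\to\infty\quad(i\ne j).
\]
\end{lemma}

\noindent\textbf{Proof.}
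As usual, $b>0$, the sequence is bounded and $I'(u_n)\to0$. Its weak limit points are critical, so $u_n\rightharpoonup0$. Testing with $\theta^2u_n$ gives $\|\theta u_n\|\to0$ for all $\theta\in C_c^\infty$. Hence $\|u_n-\chi u_n\|\to0$, and $\chi u_n$ is a weakly null Palais--Smale sequence for $I_\infty$ at level $b$.

We apply the representation theorem for such sequences (\cite{BeCe,BL}, \cite[Theorem 8.4]{Wi}). It states that, along a subsequence and up to $o(1)$ in $H^1$, the sequence is a finite sum of translates of nonzero critical points of $I_\infty$, whose centres go to infinity and drift apart, and whose energies add up to $b$. These critical points are translates of $w$. \hfill$\blacksquare$
\bigskip

Let $S:=S^{N-1}$. Let $\cB_k$ be the space of probability measures on $S$ supported on at most $k$ points, with the weak topology. Given the family of Theorem \ref{TA}, set
\[
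\varphi_r(\mu):=\Big(\int_SU_{r\omega}^2\,d\mu(\omega)\Big)^{1/2},
\]
and let $\psi_r(\mu)$ be the positive multiple of $\varphi_r(\mu)$ that lies on $\cN$. Thus $I(\psi_r(\mu))=J(\varphi_r(\mu))$.

The map $(v_1,\dots,v_k)\mapsto v:=(\sum v_i^2)^{1/2}$ is continuous from $(H^1_V)^k$ to $H^1_V$, so $\psi_r(\mu)$ is continuous in $(r,\mu)$. The convexity inequality for gradients \cite[Theorem 7.8]{LL} gives
\begin{equation}\label{conv}
\|v\|^2\le\sum\|v_i\|^2,\qquad v^q\ge\sum|v_i|^q.
\end{equation}
Therefore $I(tv)\le\sum I(tv_i)$ for all $t>0$, and
\begin{equation}\label{sub}
J(v)\le\sum J(v_i).
\end{equation}

\begin{lemma}\label{test}
Assume (\ref{small}). There is $r_0$ such that, for all $r\ge r_0$ and all $k\ge1$:
\begin{itemize}
\item[(i)] $I\circ\psi_r<(k+1)m$ on $\cB_k$;
\item[(ii)] $I\circ\psi_r\le M_r$ on $\cB_k$, with $M_r$ independent of $k$.
\end{itemize}
Moreover, let $k$ be fixed, $r_n\to\infty$ and $\mu_n=\sum_{i=1}^kt_i^n\delta_{\omega_i^n}\in\cB_k$. Then:
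\begin{itemize}
\item[(iii)] $\limsup I(\psi_{r_n}(\mu_n))\le km$. If $I(\psi_{r_n}(\mu_n))\to km$, then $t_i^n\to1/k$, the points $y_i^n:=r_n\omega_i^n$ drift apart, and $\|\psi_{r_n}(\mu_n)-\sum_i\chi w_{y_i^n}\|\to0$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
Let $\ell\in(0,1)$. Split the sphere $\{|y|=r\}$ into finitely many cells $Q$ of diameter at most $\ell$ and area at least $\ell'$, where $\ell'>0$ does not depend on $r$. Transport $\mu$ to this sphere, and let $\mu_Q$ be its normalized restriction to a cell of positive mass. By (\ref{sub}),
\[
J(\varphi_r(\mu))\le\sum_QJ(\varphi_r(\mu_Q)).
\]
Fix $y_0\in Q$. All the $U_y$ with $y\in Q$ lie within $C\ell+o(1)$ of $\chi w_{y_0}$ as $r\to\infty$. By (\ref{conv}) and Jensen's inequality,
\[
\|\varphi_r(\mu_Q)\|^2\le a+o(1),\qquad
\int K\varphi_r(\mu_Q)^q\ge\int K\Big|\int U_y\,d\mu_Q(y)\Big|^q\ge a-C\ell-o(1).
\]
Thus $J(\varphi_r(\mu_Q))\le2m$ once $\ell$ is fixed small and $r$ is large, whatever the number of atoms in $Q$. This proves (ii).

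If $Q$ contains exactly one atom $y$, we have instead $J(\varphi_r(\mu_Q))=J(|U_y|)\le m+\Phi(y)$. Every cell therefore contributes at most $m$ times its number of atoms, plus $\sup_Q\Phi$. For $\mu\in\cB_k$ we obtain
\[
J(\varphi_r(\mu))\le km+\frac1{\ell'}\int_{|y|=r}\Phi^*\,d\sigma,
\]
and (i) follows from (\ref{small}).

For (iii), write $\varphi_n:=\varphi_{r_n}(\mu_n)$. By (\ref{conv}),
\[
\|\varphi_n\|^2\le a+o(1),\qquad\int K\varphi_n^q\ge a\sum_i(t_i^n)^{q/2}-o(1)\ge ak^{1-q/2}-o(1).
\]
With (\ref{J}) this gives the upper bound. If the limit is $km$, all these inequalities are asymptotically equalities. Strict convexity then forces $t_i^n\to1/k$. Two of the points cannot stay at bounded distance, because $(s^2+t^2)^{q/2}>s^q+t^q$ for $s,t>0$.

On each ball $B_M(y_i^n)$, after translation, $\sqrt k\,\varphi_n$ tends to $w$ in $H^1$. Outside these balls its norm is small for large $M$ and $n$, by the pointwise form of (\ref{conv}). So $\|\sqrt k\,\varphi_n-\sum_i\chi w_{y_i^n}\|\to0$. The factor that brings $\sqrt k\,\varphi_n$ onto $\cN$ then tends to $1$. \hfill$\blacksquare$
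\bigskip

Homology and cohomology are taken with coefficients in $\mathbb Z_2$. The moments of degree at most $2k$ embed $\cB_k$ as a compact semialgebraic set, so the pair $(\cB_k,\cB_{k-1})$ can be triangulated. The set $\cO:=\cB_k\setminus\cB_{k-1}$ is a manifold of dimension $kN-1$, and $\cB_{k-1}$ has codimension $N\ge2$. Hence the top simplices add up to a class $[\cB_k]\in H_{kN-1}(\cB_k)$.

Consider a space $X=A\cup\cV$ with $A$ and $\cV$ open, a $k$-sheeted covering $\widetilde\cV\to\cV$, and a continuous map $e:\widetilde\cV\to S$. Let $o$ generate $H^{N-1}(S)$, and let $\Theta\in H^{N-1}(\cV)$ be the transfer of $e^*o$. Define $\cD$ as the composition
\[
H_j(X)\to H_j(X,A)\cong H_j(\cV,\cV\cap A)\xrightarrow{\ \Theta\cap\ }H_{j-N+1}(\cV,\cV\cap A)\xrightarrow{\ \partial\ }H_{j-N}(A).
\]
It commutes with every map that respects the two open sets and the coverings, and respects $e$ up to homotopy. The following identity is the topological core of \cite{BC}; we include a proof.

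\begin{lemma}\label{cap}
Let $k\ge2$ and $\cB_k=A'\cup\cV'$, where $A'$ and $\cV'$ are open, $\cB_{k-1}\subset A'$ and $\cV'\subset\cO$. Cover $\cV'$ by the pairs (measure, one of its atoms), and let $e$ be that atom. Then $\cD[\cB_k]$ is the image of $[\cB_{k-1}]$ in $H_*(A')$.
\end{lemma}

\noindent\textbf{Proof.}
The covering and the map $e$ are defined over all of $\cO$, and $\cB_k\setminus A'$ is a compact subset of $\cO$. Fix $\omega_0\in S$. Since $e$ is a submersion, $e^*o$ is Poincar\'e dual to $e^{-1}(\omega_0)$. This fibre projects homeomorphically onto
\[
\mathcal Z:=\{\mu\in\cO:\mu(\{\omega_0\})>0\}.
\]
By the projection formula for the transfer, the cap product of $\Theta$ with $[\cB_k]$ is the class of $\mathcal Z$ in $H_*(\cO,\cO\cap A')\cong H_*(\cB_k,A')$.

Now map the cone over $\cB_{k-1}$ into $\cB_k$ by $(t,\mu)\mapsto t\delta_{\omega_0}+(1-t)\mu$. This map sends the preimage of $\cO$ homeomorphically onto $\mathcal Z$. So the cone represents the same relative class, and its boundary is $[\cB_{k-1}]$. \hfill$\blacksquare$
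\bigskip

\noindent\textbf{Proof of Theorem \ref{TA}.}\quad
Suppose that $(P)$ has no solution. Set $X_k:=\{u\in\cN:I(u)<(k+1)m\}$. By Lemma \ref{test}(i), the class
\[
\alpha_k:=(\psi_r)_*[\cB_k]\in H_{kN-1}(X_k)
\]
is defined and does not depend on $r\ge r_0$. Since $\cB_k$ is contractible in $\cB_{k+1}$, Lemma \ref{test}(ii) gives $\alpha_k=0$ as soon as $(k+1)m>M_{r_0}$. We reach a contradiction by showing that $\alpha_1\ne0$ and that $\alpha_k=0$ implies $\alpha_{k-1}=0$. Fix $k\ge1$ and assume $\alpha_k=0$.

\emph{Step 1: peaks.} Let $\mathcal M$ be the set of sums $\sum_{i=1}^k\chi w_{y_i}$ with $|y_i|\ge L$ and $|y_i-y_j|\ge L$ for $i\ne j$. Let $\cV_\rho:=\{u\in\cN:\dist(u,\mathcal M)<\rho\}$.

The only critical point of $\zeta*w$ is a nondegenerate maximum at $0$. We can therefore fix $L$ large and $\rho$ small so that, for $u\in\cV:=\cV_{2\rho}$, the function $\zeta*u$ has exactly $k$ critical points where it exceeds $\frac12(\zeta*w)(0)$. We call them the peaks of $u$. They depend continuously on $u$. If $u$ is within $2\rho$ of $\sum\chi w_{y_i}\in\mathcal M$, there is one peak within distance $1$ of each $y_i$. The pairs $(u,p)$, with $p$ a peak of $u$, form a $k$-sheeted covering of $\cV$. We set $e(u,p):=p/|p|$.

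\emph{Step 2: choice of the parameters.} By Lemma \ref{PS} there are $\eta_0\in(0,m)$ and $c_0>0$ such that $\|\nabla I\|\ge c_0$ on $\{|I-km|\le\eta_0\}\setminus\cV_\rho$. By Lemma \ref{test}(iii), we can fix $\eta<\min\{\eta_0,c_0\rho/2\}$ and then $r\ge r_0$ so that $I\circ\psi_r\le km+\eta$ on $\cB_k$ and the following holds. Every $\mu$ in
\[
\cV':=\{\mu\in\cB_k:I(\psi_r(\mu))>km-2\eta\}
\]
has exactly $k$ atoms $\omega_i$, and $\psi_r(\mu)$ is within $\rho$ of $\sum\chi w_{r\omega_i}\in\mathcal M$. Put
\[
A:=\{u\in\cN:I(u)<km-\eta\},\qquad X:=A\cup\cV,\qquad A':=\psi_r^{-1}(A).
\]
Then $\cB_k=A'\cup\cV'$, and $\psi_r$ maps $A'$ into $A$ and $\cV'$ into $\cV$. It matches atoms with peaks, and so it respects the coverings and, up to homotopy, the maps $e$.

\emph{Step 3: $(\psi_r)_*[\cB_k]=0$ in $H_*(X)$.} Consider the flow of $-\nabla I$. An orbit starting in $A\cup(\cV_\rho\cap\{I\le km+\eta\})$ stays in $X$. Indeed, to go from $\cV_\rho$ to the complement of $\cV_{2\rho}$ outside $A$, it would have to lose at least $c_0\rho>2\eta$ in energy. In particular, the orbits starting in $\psi_r(\cB_k)$ stay in $X$.

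By Lemma \ref{PS}, $\|\nabla I\|$ is bounded below on $\{km+\eta\le I\le b\}$ for each $b<(k+1)m$. So the flow brings any compact subset of $X_k$ into $\{I\le km+\eta\}$ in finite time. Within a further time $1+2\eta/c_0^2$, each of these orbits enters $A\cup\cV_\rho$, and from then on it remains in $X$. Applying this to a chain in $X_k$ that bounds $(\psi_r)_*[\cB_k]$ proves the claim.

\emph{Step 4: conclusion.} If $k=1$, then $A$ is empty, because $\inf_\cN I\ge m$ by Ekeland's principle and Lemma \ref{PS}. Then $X=\cV$, and $e\circ\psi_r$ is homotopic to the identity of $\cB_1=S$. This contradicts Step 3, so $\alpha_1\ne0$.

If $k\ge2$, then Step 3 and Lemma \ref{cap} give
\[
0=\cD(\psi_r)_*[\cB_k]=(\psi_r)_*\cD[\cB_k]=(\psi_r)_*[\cB_{k-1}]\quad\text{in }H_*(A).
\]
Since $A\subset X_{k-1}$, this yields $\alpha_{k-1}=0$. \hfill$\blacksquare$

\section{Proof of the existence results for problem $(P)$}\label{S5}

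\noindent\textbf{Proof of Theorem \ref{T1}.}\quad
Suppose that $(P)$ has no solution, and take the family of Theorem \ref{TB}. The subspace $F$ of points with finite orbit is the fixed space of the identity component of $G$. Choose circle subgroups $T_1,\dots,T_n$ whose generators span the Lie algebra of $G$. Then $F=\bigcap_j\Fix T_j$.

Let $k\ge k_0$ be a prime larger than the absolute values of all the weights of the $T_j$, and let $\Gamma_j\subset T_j$ be the subgroup of order $k$. Every nontrivial element of $\Gamma_j$ has fixed space $\Fix T_j$. Hence $d_{\Gamma_j}(y)\ge c\dist(y,\Fix T_j)$, and so $\max_jd_{\Gamma_j}(y)\ge c'\dist(y,F)$. Applying Theorem \ref{TB} to each $\Gamma_j$, we get
\begin{equation}\label{axis}
\Phi^*(y)\le Ce^{-\delta'\dist(y,F)}
\end{equation}
for some $\delta'>0$.

Since $\dim F\le1$, the set $\{|y|=r,\ \dist(y,F)\le t\}$ has area at most $Ct^{N-1}$, uniformly in $r$. Splitting the sphere at distance $t$ from $F$, we obtain
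\[
\int_{|y|=r}\Phi^*\,d\sigma\le Ct^{N-1}\sup_{|y|=r}\Phi^*+Ce^{-\delta't/2}\qquad\text{for all }t\ge1.
\]
Letting $r\to\infty$ and then $t\to\infty$ gives (\ref{small}). Theorem \ref{TA} now provides a solution, a contradiction. \hfill$\blacksquare$
\bigskip

\noindent\textbf{Proof of Theorem \ref{T2}.}\quad
The elements of $O(3)$ that preserve $V$ and $K$ form a closed subgroup. If it is infinite, it contains all the rotations about some line, so $(\mathbf G)$ holds. This proves (i).

In case (ii), let $\Gamma$ be the group generated by the rotation and $F$ its axis. Then $d_\Gamma(y)=2\sin(\pi/k)\dist(y,F)$. If there were no solution, Theorem \ref{TB} would give (\ref{axis}), and we conclude as above. \hfill$\blacksquare$
\bigskip

\noindent\textbf{Proof of Theorem \ref{T3}.}\quad
Take $U_y:=\chi w_y$, and let $\beta:=(V-1)_++(1-K)_+$. By (\ref{J}) and the decay of $w$,
\[
\Phi^*(y)\le C\int_{|x|>R_0}\beta(x)e^{-2|x-y|}\,dx+Ce^{-|y|}
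\]
for large $|y|$. Since $\int_{|y|=r}e^{-2|x-y|}\,d\sigma(y)\le Ce^{-||x|-r|}$, condition (\ref{shell}) implies (\ref{small}), and Theorem \ref{TA} applies. \hfill$\blacksquare$

\section{Appendix}

Here we prove Proposition \ref{PR}. No constant depends on $|Y|$. We always assume $d:=d(Y)\ge2$, and we write
\[
W:=\sum_{y\in Y}w_y,\qquad\omega:=\sum_{y\in Y}e^{-\eps\langle x-y\rangle},\qquad\|h\|_Y:=\|h/\omega\|_{L^\infty},\qquad Z_y:=\nabla\zeta(\cdot-y),
\]
where $\langle x\rangle:=(1+|x|^2)^{1/2}$, and $\eps\le\frac18\min\{1,q-2\}$ is fixed in Lemma \ref{green}. Let $\Omega_y$ be the Voronoi cell of $y\in Y$.

Counting points gives, for each $b>0$,
\[
\sum_{z\in Y}e^{-b|x-z|}\le C_b,\qquad\sum_{z\in Y,\,z\ne y}e^{-b|y-z|}\le C_be^{-bd}.
\]
In particular $W\le C\omega\le C$ and $\int\omega\le C|Y|$. Moreover, for each $b<\eps$ we have $\omega\le C_be^{-b|x-y|}$ on $\Omega_y$.

For $h\in L^2$, let $\cG h\in H_V^1$ be the weak solution of $-\triangle v+Vv=h$.

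\begin{lemma}\label{green}
If $\eps$ is small enough, the following hold.
\begin{itemize}
\item[(a)] $\|\cG h\|_Y+\|\cG_\infty h\|_Y\le C\|h\|_Y$.
\item[(b)] $\|\cG(Kh)-\cG_\infty h\|_Y+\|\cG h-\cG_\infty h\|_Y\to0$ as $R(Y)\to\infty$, uniformly in $Y$ and in $h$ with $|h|\le\omega^{q-1}$.
\item[(c)] There is $\delta>0$ such that, if $|v_y|\le Ce^{-\eps|x-y|}$ for $y\in Y$ and $s\in\{q-1,q\}$, then
\[
\Big\|\Big(\sum v_y\Big)_+^s-\sum(v_y)_+^s\Big\|_Y\le Ce^{-\delta d}.
\]
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
(a) Let $V_0:=\frac12\mathbf 1_{\{|x|>R_0\}}\le V$. Take a nonnegative $C_c^\infty$ function whose Laplacian is at most $-1$ in $B_{R_0}$, and add a large constant. This gives a bounded positive $\theta$ with $-\triangle\theta+V_0\theta\ge1$. For $\eps$ small, $0<b\le2\eps$ and $f:=e^{-b\langle x-y\rangle}$, we then have $(-\triangle+V_0)(2\theta f)\ge f$. Testing with $(\pm\cG h-2\theta f)_+\in H^1_V$ shows that
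\begin{equation}\label{decay}
|h|\le e^{-b\langle x-y\rangle}\quad\Longrightarrow\quad|\cG h|\le Ce^{-b\langle x-y\rangle}.
\end{equation}
The same holds for $\cG_\infty$, and (a) follows by linearity.

(b) Let $h_y:=h\mathbf 1_{\Omega_y}$. Then $|h_y|\le Ce^{-b|x-y|}$ for some $b\in(\eps,2\eps]$. By (\ref{decay}), the function $v:=\cG(Kh_y)-\cG_\infty h_y$ obeys the same bound. Outside $B_{R_0}$ it solves
\[
-\triangle v+v=(K-1)h_y+(1-V)\cG(Kh_y).
\]
As $|y|\to\infty$, the right-hand side tends to $0$ uniformly on $B_M(y)$ for each $M$. The equation $-\triangle v+v=0$ has no nonzero bounded entire solution, so $v\to0$ uniformly on these balls. Since $b>\eps$, we get $\|v\|_{\{y\}}\to0$. It remains to sum over $y$. The term without $K$ is treated in the same way.

(c) On $\Omega_y$ the difference is at most $C\omega^{s-1}\sum_{z\ne y}e^{-\eps|x-z|}$. If $|x-y|\le d/4$, the last sum is at most $Ce^{-\eps d/2}\omega$. Otherwise $\omega\le Ce^{-\eps d/8}$. \hfill$\blacksquare$
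\bigskip

\noindent\textbf{Proof of Proposition \ref{PR}.}\quad
On pairs $(u,\lambda)$, where $\lambda=(\lambda_y)_{y\in Y}$ and $\lambda_y\in\R^N$, we use the norm $\max\{\|u\|_Y,\max_y|\lambda_y|\}$. Define
\[
\cF(u,\lambda):=\Big(u-\cG\Big(Ku_+^{q-1}+\sum_y\lambda_y\cdot Z_y\Big),\ \Big(\int uZ_y\Big)_{y\in Y}\Big).
\]

\emph{Step 1: $\mathcal L:=D\cF_\infty(W,0)$ has a uniformly bounded inverse for large $d$.} The operator $\mathcal L$ is a compact perturbation of the identity, so an a priori bound suffices. Suppose that $d(Y_n)\to\infty$, that $(\phi_n,\lambda_n)$ has norm $1$, and that $\mathcal L(\phi_n,\lambda_n)\to0$.

Translate any $y_n\in Y_n$ to the origin. By elliptic estimates, along a subsequence $\phi_n$ tends locally uniformly to an exponentially decaying $\phi$, and $\lambda_{n,y_n}$ tends to some $\lambda$, with
\[
-\triangle\phi+\phi-(q-1)w^{q-2}\phi=\lambda\cdot\nabla\zeta,\qquad\int\phi\nabla\zeta=0.
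\]
Multiplying by $\nabla w$ gives $\lambda=0$, and nondegeneracy then gives $\phi=0$. As $y_n$ was arbitrary, $\lambda_n\to0$ and $\|W^{q-2}\phi_n\|_{Y_n}\to0$. Lemma \ref{green}(a) yields $\|\phi_n\|_{Y_n}\to0$, a contradiction.

\emph{Step 2: definition of $u_Y$.} Since $W=\cG_\infty\sum w_y^{q-1}$, Lemma \ref{green}(a),(c) shows that $\cF_\infty(W,0)\to0$ as $d\to\infty$. On the ball of radius $\delta_0\le1$ about $(W,0)$ we have $\|D\cF_\infty-\mathcal L\|\le C\delta_0^{\min\{1,q-2\}}$. By Lemma \ref{green}(b), $\cF-\cF_\infty\to0$ in $C^1$ on this ball as $R(Y)\to\infty$.

Fix $\delta_0$ small, and then $D_0$ and $R_1$ large. By the contraction principle, $\cF$ has a unique zero $\xi_Y=(u_Y,\lambda_Y)$ in the ball, and
\begin{equation}\label{stab}
\|\xi-\xi_Y\|\le C\|\cF(\xi)\|\quad\text{for every }\xi\text{ in the ball}.
\end{equation}
The same is true for $\cF_\infty$; we call its zero $(u_Y^\infty,\lambda_Y^\infty)$. By the implicit function theorem, $\xi_Y$ is of class $C^1$ with respect to the points of $Y$. So is $u_Y=\cG(K(u_Y)_+^{q-1}+\sum\lambda_y\cdot Z_y)$ as an element of $H^1_V$. Testing this equation with $u_Y$ shows that $u_Y\in\cN$, whence
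\begin{equation}\label{E}
E(Y)=\frac{q-2}{2q}\int K(u_Y)_+^q.
\end{equation}

\emph{Step 3: proof of (i)--(iii).} Differentiating the constraints $\int u_YZ_z=0$ with respect to $y$, we find
\[
\nabla_yE=M_y\lambda_y,\qquad M_y:=\int u_Y\,D^2\zeta(\cdot-y).
\]
The matrix $M_y$ is close to $-\kappa\,\mathrm{Id}$, hence invertible. So $\lambda_Y=0$ at a critical point of $E$, and $u_Y$ solves $(P)$. Equivariance follows from uniqueness. This proves (i).

By (\ref{stab}), $\xi_{\{y\}}-(w_y,0)\to0$ as $|y|\to\infty$. Thus $u_{\{y\}}=\cG h_y$ with $h_y-w_y^{q-1}\to0$ in $L^2$. Since also $\|\cG(w_y^{q-1})-\chi w_y\|\to0$, we obtain (ii); the bound on $E(\{y\})$ comes from (\ref{E}).

The pair $\xi:=(\sum_yu_{\{y\}},(\lambda_{\{y\}})_{y\in Y})$ lies in the ball, and $\|\cF(\xi)\|\le Ce^{-\delta d}$ by Lemma \ref{green}(a),(c). Then (\ref{stab}), (\ref{E}) and Lemma \ref{green}(c) with $s=q$ give (iii).

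\emph{Step 4: proof of (iv).} By (\ref{stab}), $\|u_Y-u_Y^\infty\|_Y\to0$ uniformly as $R(Y)\to\infty$. In view of (\ref{E}), this gives $E(Y)\le I_\infty(u_Y^\infty)+|Y|\nu(R(Y))$ with $\nu(R)\to0$. It remains to estimate $I_\infty(u^\infty_Y)$.

Put $s_y:=W-w_y$. For $x\in\Omega_y$ and $r:=|x-y|$, we have
\[
W\le Ce^{-(1-\eps)r},\qquad s_y\le Ce^{-(1-\eps)\max\{r,d-r\}},\qquad0\le W^{q-1}-\sum_zw_z^{q-1}\le CW^{q-2}s_y.
\]
Treating the cases $r\le d/4$ and $r\ge d/4$ separately, we obtain
\[
\Big\|W^{q-1}-\sum_zw_z^{q-1}\Big\|_Y+\max_y\Big|\int WZ_y\Big|\le C\vartheta,\qquad\vartheta:=e^{-(1+\sigma)d/2},
\]
where $\sigma:=\min\{\frac14,\frac{q-2}8\}$. Let $\phi:=u_Y^\infty-W$. By (\ref{stab}) and the equation, both $|\phi|$ and $|-\triangle\phi+\phi|$ are at most $C\vartheta\omega$. Hence $\|\phi\|_{H^1}^2+|I_\infty'(W)\phi|\le C|Y|\vartheta^2$, and therefore
\begin{equation}\label{err}
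I_\infty(u_Y^\infty)\le I_\infty(W)+C|Y|e^{-(1+\sigma)d}.
\end{equation}

Since $q>2$, we have $W^q\ge w_y^q+qw_y^{q-1}s_y+s_y^q\ge\sum_zw_z^q+qw_y^{q-1}s_y$. Using this on each $\Omega_y$, we get
\begin{align*}
I_\infty(W)&=|Y|m+\frac12\sum_y\int w_y^{q-1}s_y-\frac1q\int\Big(W^q-\sum_zw_z^q\Big)\\
&\le|Y|m-\frac12\sum_y\int_{\Omega_y}w_y^{q-1}s_y+\frac12\sum_y\int_{\R^N\setminus\Omega_y}w_y^{q-1}s_y.
\end{align*}
Each $y$ has a neighbour at distance $d$, so the integral over $\Omega_y$ is at least $cd^{-N}e^{-d}$. Outside $\Omega_y$ we have $|x-y|\ge d/2$, whence $w_y^{q-1}\le Ce^{-(q-2)d/4}e^{-q|x-y|/2}$. As $q/2>1$, the last integral is at most
\[
Ce^{-(q-2)d/4}\sum_{z\ne y}e^{-|y-z|}\le Ce^{-(1+\sigma)d}.
\]
Together with (\ref{err}), this gives
\[
I_\infty(u_Y^\infty)\le|Y|\big(m-cd^{-N}e^{-d}+Ce^{-(1+\sigma)d}\big)\le|Y|\big(m-e^{-2d}\big),
\]
provided that $D_0$ is large. \hfill$\blacksquare$

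\end{document}
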